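# A non-abelian focal subgroup theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a homomorphism from a subgroup $H$ of a finite group $G$ onto a group $X$ of order prime to $|G:H|$. When $X$ is abelian, the focal subgroup theorem says that $f$ extends to $G$ if and only if it respects fusion. We prove this for arbitrary $X$, apart from a sharp list of exceptional composition factors of $G$. There are no exceptions when $|X|$ is odd. We deduce a necessary and sufficient condition for extension that is valid in every finite group, and we determine the structure of the groups with a Hall subgroup that controls its own fusion.

## 1. Introduction

All groups are finite. Suppose that

$$H\le G,\qquad f:H\to X \text{ is a surjective homomorphism},\qquad \gcd(|X|,|G:H|)=1. \tag{1}$$

When does $f$ extend to a homomorphism $G\to X$? Equivalently, when is there $K\trianglelefteq G$ with $G=HK$ and $H\cap K=\ker f$? If $f$ is the identity, this is the classical question of when a Hall subgroup has a normal complement.

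It is necessary that $f$ send $G$-conjugate elements of $H$ to conjugate elements of $X$. When $f$ is the identity, a subgroup $H$ with this property is called *c-closed*. The condition is not sufficient, as $\mathsf S_{n-1}<\mathsf S_n$ shows for primes $n\ge5$. Dade [Da] wrote in 1975 that the question of what must be added to it "has intrigued several authors over the years, especially Brauer".

### Previous results

The necessary condition was known to be sufficient in the following situations.

- **Restrictions on the groups.** It suffices if $X$ is abelian, by the focal subgroup theorem [Hi]. For a Hall $\pi$-subgroup $H$, it suffices if $G$ is solvable (Friesen, see [Da]). If also $f$ is the identity, it suffices when $H$ is nilpotent, or when $G$ is $\pi$-separable (Sah [Sa]).
- **Further local hypotheses.** Let $\pi$ be the set of primes dividing $|X|$. The condition suffices if every Brauer elementary $\pi$-subgroup of $G$ is conjugate into $H$ (Brauer [Br], Suzuki [Su], Dade [Da]). For other criteria see [Gi, Fe1, Fe2, Le].
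- **Extension of characters.** A Hall subgroup has a normal complement if all its irreducible characters extend to $G$ (Ferguson [Fe3]). Guralnick and Navarro [GN] showed that extension to $p$-Brauer characters is enough when $p\nmid |H|$.

### New results

We say that $f$ **respects fusion** if $f(x)$ and $f(y)$ are conjugate in $X$ whenever $x,y\in H$ have *prime power order* and are conjugate in $G$.

**Theorem A.** *Assume* (1), *and suppose that $f$ respects fusion. Then $f$ extends to $G$, unless there are composition factors $S$ of $G$ and $Y$ of $X$ such that one of the following holds.*

1. *$S=\mathsf A_n$ with $n\ge7$ prime, and $Y=\mathsf A_{n-1}$.*
2. *$S=\mathrm{PSL}_2(q)$ with $q$ odd, the $\{2,3\}$-part of $|S|$ is $12$, and $Y=C_3$ or $\mathsf A_5$.*
3. *$S=\mathrm{PSL}_2(4^m)$ or $\mathrm{PSU}_3(4^m)$, and $Y=C_p$ with $p\mid 4^m-1$.*

*Moreover, $f$ always extends if $X$ has a normal Sylow $2$-subgroup, in particular if $|X|$ is odd. Every listed $S$ is the socle of an almost simple group $G$ in which some $f$ satisfying the hypotheses fails to extend.*

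The next theorem answers the question of Brauer and Dade in the setting (1), without exceptions.

**Theorem B.** *Assume* (1). *Then $f$ extends to $G$ if and only if there is a map $c$ from the conjugacy classes of $G$ to those of $X$ that commutes with the power maps and satisfies $c(h^G)=f(h)^X$ for all $h\in H$.*

In particular, "elementary" can be replaced by "cyclic" in the Brauer–Suzuki–Dade theorem. Indeed, put $c(g^G)=f(h)^X$, where $h\in H$ is conjugate to the $\pi$-part of $g$.

For Hall subgroups we can say exactly how far $G$ can be from having a normal complement. Call a pair $(S,R)$ **exceptional** if $R$ is a proper Hall $\pi$-subgroup of the simple group $S$ and one of the following holds.

- **(E1)** $S=\mathsf A_n$ and $R=\mathsf A_{n-1}$, with $n\ge7$ prime.
- **(E2)** $S=\mathrm{PSL}_2(q)$ with $q$ odd, and $R\cong\mathsf A_4$ or $\mathsf A_5$. Then $q$ is a $\pi'$-number.
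- **(E3)** $S=\mathrm{SL}_2(q)$ with $q=2^{2^k}\ge16$, and $R$ is a Borel subgroup.

**Theorem C.** *Let $H$ be a Hall $\pi$-subgroup of $G$. Suppose that elements of $H$ of prime power order that are conjugate in $G$ are conjugate in $H$. Put $\bar G=G/O_{\pi'}(G)$ and $D=O^\pi(\bar G)$, so that $H$ has a normal complement exactly when $D=1$.*

*Then $D/D'$ is a $\pi'$-group, and $D'$ is a central product of quasisimple normal subgroups $K_1,\dots,K_t$ of $D$, where $t\ge0$. Each $K_i/Z(K_i)$ forms an exceptional pair with the image of $\bar H\cap K_i$.*

*Every exceptional pair occurs. Those that occur with $H$ c-closed are exactly* (E1) *and* (E2).

**Corollary D.** *Let $H$ be a Hall $\pi$-subgroup of $G$.*

*(a) $H$ has a normal complement if and only if inclusion induces a bijection from the classes of $H$ to the classes of $\pi$-elements of $G$.*

*(b) Suppose that $H$ has no section $\mathsf A_4$, for example that $12\nmid|H|$. Then $H$ has a normal complement if and only if it is c-closed. This holds if and only if restriction $H^*(G,\mathbb F_p)\to H^*(H,\mathbb F_p)$ is an isomorphism for all $p\in\pi$.*

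*(c) For a fixed set $\pi$, c-closed Hall $\pi$-subgroups have normal complements in all finite groups if and only if $\{2,3\}\not\subseteq\pi$ or $\pi$ is the set of all primes.*

The hypotheses of the theorems of Ferguson and of Guralnick and Navarro imply that $H$ is c-closed. Theorem C shows that characters are needed there only to eliminate (E1) and (E2).

## 2. Quoted results

Our proofs depend on the classification of finite simple groups, mainly through the results in this section.

Throughout, $S$ is a non-abelian simple group. We say that $S$ *has characteristic $p$* if it is isomorphic to a simple group $\mathbf G^F/Z(\mathbf G^F)$, with $\mathbf G$ a simply connected simple algebraic group in characteristic $p$. A few groups have two characteristics. The Tits group is counted as sporadic. Standard facts about simple groups are taken from [At, GLS], and Dickson's list of subgroups of $\mathrm{PSL}_2(q)$ from [Hu, II.8.27].

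A subgroup $A\le P\in\mathrm{Syl}_p(S)$ is *strongly closed* if every $S$-conjugate of an element of $A$ that lies in $P$ lies in $A$.

**(K1)** (Fein–Kantor–Schacher [FKS].) A proper subgroup of a finite group is disjoint from some conjugacy class of elements of prime power order.

**(K2)** (Foote [Fo], Flores–Foote [FF].) If $1<A<P\in\mathrm{Syl}_p(S)$ and $A$ is strongly closed, then one of the following holds.

- (a) $p$ is odd, $P$ is homocyclic abelian, and $A\le\Phi(P)$.
- (b) $S$ has characteristic $p$ and Lie rank one.
- (c) $|A|=p$, $P$ is non-abelian, and $(S,p)$ is $(G_2(q),3)$ with $3\nmid q$, $(J_2,3)$, $(HS,5)$, $(McL,5)$, $(Co_2,5)$, $(Co_3,5)$ or $(J_4,11)$.
- (d) $(S,p)=(J_3,3)$.

In (c) and (d), every $p$-element of $S$ is real. For the sporadic groups see [At], and in $G_2(q)$ all semisimple elements are real. Also, $J_3$ has no proper subgroup of index prime to $6$.

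**(K3)** (Kondrat'ev [Ko].) Suppose that $S$ does not have characteristic $2$, that $Q\in\mathrm{Syl}_2(S)$, and that $N_S(Q)\ne QC_S(Q)$. Then one of the following holds.

- $S=\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, and $N_S(Q)\cong\mathsf A_4$.
- $S=\mathrm{PSp}_{2n}(q)$ with $n\ge2$, and $|N_S(Q):Q|=3^t$, where $t<n$ is the number of ones in the binary expansion of $n$.
- $S=J_2$, $J_3$, $Suz$ or $HN$, and $|N_S(Q):Q|=3$.
- $S=J_1$ or ${}^2G_2(q)$.

**(K4)** We use two consequences of the classification of Hall subgroups of simple groups.

(a) ([Gr, VR].) Let $S$ be of Lie type, and let $r<p$ be odd primes different from the characteristic. Then any Hall $\{r,p\}$-subgroup of $S$ has a normal Sylow $p$-subgroup.

(b) ([RV1, RV2]; compare [GN, §4].) Let $U<S$ be a Hall subgroup that is a direct power of a non-abelian simple group. Suppose that no characteristic of $S$ divides $|U|$. Then $(S,U)$ is $(\mathsf A_n,\mathsf A_{n-1})$ with $n\ge 7$ prime, or one of
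$$(\mathrm{PSL}_2(q),\mathsf A_5),\quad (M_{23},M_{22}),\quad (\Omega_7(q),\mathrm{Sp}_6(2)),\quad (\mathrm P\Omega_8^+(q),\Omega_8^+(2)).$$

We also need the following fact.

**Lemma 2.1.** *Let $p$ be an odd prime divisor of $|S|$ that is not a characteristic of $S$. Then some element of order $p$ is conjugate to a different power of itself. If $S$ is of Lie type with parameter $q$ and $p\mid q-1$, then $S$ has a real element of order $p$.*

*Proof.* Let $S$ be alternating or sporadic. If the Sylow $p$-subgroups are cyclic, apply Burnside's transfer theorem. Otherwise there is a real element of order $p$: take a $p$-cycle, or see [At].

Now let $S=\mathbf G^F/Z(\mathbf G^F)$. Centralizers of semisimple elements of $\mathbf G$ are connected. Hence semisimple elements of $\mathbf G^F$ that are conjugate in $\mathbf G$ are conjugate in $\mathbf G^F$.

For ${}^3D_4$ and the Suzuki and Ree groups, the Weyl group of $\mathbf G$ contains $-1$, so all semisimple elements are real. In the other cases $F^2$ acts as the $q^2$-th power map on some maximal torus, so each semisimple $x\in\mathbf G^F$ is conjugate to $x^{q^2}$. This suffices if $p\nmid q^2-1$. If $p\mid q^2-1$, a subgroup $\mathrm{SL}_2(q)$ of $\mathbf G^F$ contains a real element of order $p$. ∎

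## 3. Reduction to simple groups

Parts of this section follow the pattern of the Hall subgroup reductions in [Sa] and [GN].

Fix a set of primes $\pi$. A *triple* $(G,H,L)$ consists of groups $L\trianglelefteq H\le G$ such that $H/L$ is a $\pi$-group and $|G:H|$ is a $\pi'$-number. The triple is *stable* if $H\to H/L$ respects fusion, and *split* if this map extends to $G$.

Since $G=HO^\pi(G)$, the triple is split if and only if $H\cap O^\pi(G)\le L$. For $p\in\pi$, the group $H$ contains a Sylow $p$-subgroup of every subnormal subgroup of $G$.

**Lemma 3.1.** *Let $(G,H,L)$ be a triple and $N\trianglelefteq G$.*

*(a) If $p\in\pi$, and $y\in H$ and $t\in yN$ are $p$-elements, then $t$ is $N$-conjugate to an element of $y(H\cap N)$.*

*(b) If the triple is stable, then so are the quotient triple $(G/N,HN/N,LN/N)$ and every triple $(G,H,L^*)$ with $L\le L^*\trianglelefteq H$.*

*Proof.* The subgroup $(H\cap N)\langle y\rangle$ has $p'$-index in $N\langle y\rangle$ and supplements $N$. So (a) follows from Sylow's theorem.

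For (b), lift two $G/N$-conjugate $p$-elements of $HN/N$, with $p\in\pi$, to $p$-elements $x,y\in H$. By (a), some $G$-conjugate of $x$ lies in $y(H\cap N)$, and stability applies. The assertion about $L^*$ is clear. ∎

**Proposition 3.2.** *Let $(G,H,L)$ be stable and not split. Let $N$ be a minimal normal subgroup of $G$ whose quotient triple is split. Then $N$ is non-abelian, and it has a simple factor $S$ with*
$$L\cap S<H\cap S<S.$$

*Proof.* There is $K\trianglelefteq G$ containing $N$ with $G=HK$ and $H\cap K=L(H\cap N)$. Since the triple is not split, $H\cap N\not\le L$. So for some $p\in\pi$, a Sylow $p$-subgroup of $N$ lies in $H$ but not in $L$.

Suppose that the conclusion fails. Then either $N$ is a $p$-group, or some simple factor of $N$ lies in $H$ but not in $L$. In both cases $N$ is a $\pi$-group, so $N\le H$.

By stability, the elements of prime power order in $L\cap N$ form a $G$-invariant set. Hence $L\cap N\trianglelefteq G$, and so $L\cap N=1$. Thus $H\cap K=L\times N$. Stability also gives $x^G=x^H$ for each $x\in N$ of prime power order, and the size of this class is a $\pi$-number.

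Put $C=C_K(N)$. Since $L\le C$, the group $K/NC$ is a $\pi'$-group. For $x$ as above, $|x^K|/|x^N|$ divides both $|K:NC|$ and $|x^G|$. Therefore $x^K=x^N$. An element of $K/C$ of prime order in $\pi'$ would fix a point in each such class $x^N$, and would then centralize $N$ by (K1). Hence $K=NC$.

If $N$ is non-abelian, then $G=HC$ and $H\cap C=L$, a contradiction.

So $N$ is a central $p$-subgroup of $K$. Let $\rho:L\times N\to N$ be the projection, and let $P\in\mathrm{Syl}_p(L\times N)$. Then $P\in\mathrm{Syl}_p(K)$. If $x,y\in P$ are conjugate in $K$, then so are the $p$-elements $x\rho(x)^{-1}\in L$ and $y\rho(x)^{-1}\in H$. Stability gives $\rho(y)=\rho(x)$. By the focal subgroup theorem, $P\cap K'\le L$.

The $p$-elements of $O^\pi(G)=O^\pi(K)$ lie in $K'$. So the normal subgroup $H\cap O^\pi(G)$ of $L\times N$ has a Sylow $p$-subgroup inside $L$, and therefore lies in $L$. Thus the triple is split, a contradiction. ∎

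**Lemma 3.3.** *Let $(G,H,L)$ be stable, and let $N=S_1\times\dots\times S_k$ be a non-abelian minimal normal subgroup of $G$, with each $S_i$ simple. Put $R_i=H\cap S_i$, $M_i=L\cap S_i$ and $V_i=R_iL/L$. Suppose that $V_1\neq1$. Then:*

*(a) $(H\cap N)L/L=V_1\times\dots\times V_k$.*

*(b) $H$ permutes the $S_i$ transitively.*

*(c) Elements of $R_1$ of prime power order that are conjugate in $S_1$ have $N_H(S_1)$-conjugate images in $R_1/M_1$.*

*Proof.* The normal subgroup $R_1\times\dots\times R_k$ of $H\cap N$ has $\pi'$-index, so it contains every $\pi$-element of $H\cap N$. Hence the $V_i$ generate $(H\cap N)L/L$.

Suppose that their product is not direct. Then, for some $i$ and some $p\in\pi$, there are $p$-elements $y\in R_i\setminus M_i$ and $z\in\prod_{j\ne i}R_j$ with $yL=zL$. Choose $P\in\mathrm{Syl}_p(R_i)$ containing $y$, and put $A=P\cap L$.

Let $w=ay^m$ with $a\in A$, and suppose that $w^g\in P$ for some $g\in S_i$. The $p$-element $wz^{-m}$ lies in $L$, and its conjugate $w^gz^{-m}$ lies in $H$. By stability the latter lies in $L$. Hence
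$$w^gA=wA. \tag{2}$$
In particular, $A$ and $A\langle y\rangle$ are strongly closed.

If $P$ is non-abelian, one of these two subgroups is proper and non-trivial, so (K2)(b), (c) or (d) holds. In (c) and (d), $p$ is odd and $y$ is real, which contradicts (2).

So $P$ is abelian or (K2)(b) holds. In either case, a $p$-complement $T$ of $N_{S_i}(P)$ satisfies $C_P(T)=1$. This follows by transfer in the first case, and from the action of a Cartan subgroup in the second. Coprime action gives $C_{P/A}(T)=1$, again contradicting (2). This proves (a).

Let $x\in R_1\setminus M_1$ have prime power order, and suppose that $x^g\in H$. Then $x^gL=x^hL\ne L$ for some $h\in H$, and (a) forces $S_1^g=S_1^h$. Taking $g\in S_1$ gives (c); for elements of $M_1$, (c) is immediate from stability. By Sylow's theorem every $R_i$ contains a conjugate of $x$, which gives (b). ∎

In the situation of Lemma 3.3, write $S,R,M$ for $S_1,R_1,M_1$. Let $M^*$ be maximal among the proper $N_H(S)$-invariant subgroups of $R$ containing $M$. By (a), the normal closure $L^*$ of $LM^*$ in $H$ satisfies $L^*\cap S=M^*$. Thus, **after enlarging $L$, we may assume that $R/M$ is a chief factor of $N_H(S)$.** If $R<S$, the hypotheses of the next proposition then hold, with $J$ the image of $N_H(S)$ in $\mathrm{Aut}(S)$.

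## 4. The simple groups

**Proposition 4.1.** *Let $M<R<S$ and $R\le J\le\mathrm{Aut}(S)$, where $M$ and $R$ are normal in $J$, and $R/M$ is a chief factor of $J$. Suppose that $|S:R|$ is a $\pi'$-number and that both $R/M$ and $J/C_J(R/M)$ are $\pi$-groups. Suppose also that*

$(*)$ *elements of $R$ of prime power order that are conjugate in $S$ have $J$-conjugate images in $R/M$.*

*Then $2\in\pi$, and one of the following holds.*

1. *$S=\mathsf A_n$ with $n\ge7$ prime, $R=\mathsf A_{n-1}$, and $M=1$.*
2. *$S=\mathrm{PSL}_2(q)$ with $\gcd(q,30)=1$, $R\cong\mathsf A_5$ is a Hall subgroup, and $M=1$.*
3. *$S=\mathrm{PSL}_2(q)$ with $q$ odd, $R$ contains a Hall subgroup $\mathsf A_4$ of $S$, and $|R/M|=p=3$.*
4. *$S=\mathrm{PSL}_2(q)$ or $\mathrm{PSU}_3(q)$ with $q=4^m$, and $R$ lies in a Borel subgroup. Here $|R/M|=p$ is a prime dividing $q-1$, and $2$ has even order modulo $p$.*

*In cases 3 and 4, an element of $J$ inverts $R/M$, and a Sylow $p$-subgroup of $S$ is cyclic and is inverted by an element of $S$.*

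*Proof.* For a prime $p$ dividing $|R/M|$, let $P\in\mathrm{Syl}_p(R)$ and $A=P\cap M$. Then $P\in\mathrm{Syl}_p(S)$ and $A<P$. By $(*)$, $A$ is strongly closed.

If $Q$ is a Sylow subgroup of $M$, then $J=MN_J(Q)$. So $C_R(Q)M$ is normal in $J$, and
$$C_R(Q)\le M\quad\text{or}\quad R=C_R(Q)M. \tag{3}$$

**Step 1. No characteristic of $S$ divides $|R/M|$.**

Suppose that the characteristic $p$ does. By Tits' lemma, $R$ lies in a proper parabolic subgroup, so $O_p(R)\ne1$. If $A=1$, then $O_p(R)$ embeds in $R/M$. In that case $R/M\cong P$ is abelian, and $S=\mathrm{PSL}_2(q)$. If $A\ne1$, apply (K2). In both cases $S$ has Lie rank one.

So $R\le B=P\rtimes T$, where $T$ is a cyclic Cartan subgroup with $C_P(T)=1$. It follows that $R/M\cong P/A$ and that $J$ normalizes $P$ and $B$. Some Sylow $r$-subgroup $T_r$ of $T$ moves some $v\in P/A$. Then $r$ divides $|v^B|$, which divides $|v^{BJ}|$. By $(*)$ we have $v^{BJ}=v^J$, so $r\in\pi$. Hence $T_r\le R$. But $R$ centralizes $R/M$, a contradiction.

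**Step 2. If $R/M$ is non-abelian, then case 1 or 2 holds.**

Here $|R/M|$ is even. By Step 1 and (K2) for the prime $2$, $|M|$ is odd.

Let $p$ be an odd prime dividing $|R/M|$, and suppose that $A\ne1$. Case (K2)(b) is excluded by Step 1. Case (d) is excluded because $|S:R|$ would be prime to $6$. So $A\le Z(P)$, and (3) gives $R=CM$, where $C=C_R(A)$.

In case (c), $C$ has odd index in $S$. This is impossible, since the non-identity elements of $A$ are real and of odd order.

In case (a), $P$ is abelian and $A\le Z(C)$, so $A\cap C'=1$ by transfer. Since $R/M$ is perfect, $P=(P\cap C')A$. As $A\le\Phi(P)$, we get $P\le C'$, a contradiction.

Thus $\gcd(|M|,|R/M|)=1$. By the Schur–Zassenhaus theorem, $R$ contains a Hall subgroup $U\cong R/M$ of $S$, and (K4)(b) applies. By $(*)$, elements of $U$ of prime power order that are conjugate in $S$ are conjugate under $\mathrm{Aut}(U)$. This excludes three of the five possibilities.

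- $M_{23}$ has one class of elements of order $4$, while $M_{22}$ has two, of different sizes.
- $\Omega_7(q)$ has three classes of involutions, while $\mathrm{Sp}_6(2)$ has four and has no outer automorphisms.
- Let $(S,U)=(\mathrm P\Omega_8^+(q),\Omega_8^+(2))$. The preimage of $U$ in $\Omega_8^+(q)$ has order prime to $q$. By the character degrees in [At], it is $W(E_8)'$ in the reflection representation. This group has two classes of involutions with $4$-dimensional $(-1)$-eigenspace. Their images in $U$ are classes of sizes $1575$ and $56700$. But all involutions of $\Omega_8^+(q)$ with $4$-dimensional $(-1)$-eigenspace are conjugate, since the spinor norm determines the isometry type of that eigenspace.

In the two remaining cases $R=U$, by the maximality of $\mathsf A_{n-1}$ and by Dickson's list respectively.

From now on, $R/M\cong P/A$ is an elementary abelian $p$-group.

**Step 3. The prime $p$ is odd.**

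Suppose that $p=2$. By Step 1 and (K2), $A=1$, so $P$ is abelian. By Walter's theorem [Wa], $S$ is $\mathrm{PSL}_2(q)$ with $q\equiv\pm3\pmod 8$, or $J_1$, or ${}^2G_2(q)$.

Here $r=|P|-1$ is $3$ or $7$, and $N_S(P)$ is transitive on the $r$ involutions of $P$. So $r\in\pi$ by $(*)$. By coprime action, $P$ normalizes some $Q\in\mathrm{Syl}_r(M)$, and $Q\in\mathrm{Syl}_r(S)$.

This is impossible for $\mathrm{PSL}_2(3^e)$ with $e$ odd, where $|N_S(Q)|$ is odd. In the other cases $Q$ is cyclic, so $C_P(Q)\ne1$. By (3), $Q$ centralizes a Sylow $2$-subgroup of $S$. This contradicts the fact that $r$ divides $|N_S(P):C_S(P)|$.

**Step 4. Construction of a Hall $\{r,p\}$-subgroup.**

By Lemma 2.1, some $x\in P$ of order $p$ is $S$-conjugate to $x^j$, where $j$ has prime order $r$ modulo $p$. *If $S$ has a real element of order $p$, we choose $r=2$.*

We claim that some $v\ne1$ in $R/M$ is $J$-conjugate to $v^j$. If $A=1$ or (K2)(a) holds, then $P$ is homocyclic and $A=\Phi(P)$. The claim then follows from $(*)$, because $N_S(P)$ controls fusion in $P$, and $\Omega_1(P)\cong P/\Phi(P)$ as $N_S(P)$-modules. In cases (K2)(c) and (d), $r=2$ and all $p$-elements are real, so $(*)$ applies directly.

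Thus $r$ divides $|J:C_J(R/M)|$, and $r\in\pi$. This excludes (K2)(d). The group $J\cap S$ centralizes $R/M$, because $R$ does and $|J\cap S:R|$ is a $\pi'$-number. Hence
$$r\text{ divides }|\mathrm{Out}(S)|. \tag{4}$$

We have $A=\Phi(P)$ in case (K2)(c) too, since there $|A|=p$ and $P$ is non-abelian. By Tate's theorem [Hu, IV.4.7], $M$ has a normal $p$-complement, and hence so does $R$. This complement contains a $P$-invariant Sylow $r$-subgroup $Q$ of $S$. Since $r$ divides $|x^S|$, we have
$$P\le N_S(Q),\qquad [P,Q]\neq1,\qquad r\mid p-1. \tag{5}$$

**Step 5. If $S$ does not have characteristic $r$, then case 3 holds.**

If $r$ is odd, then $S$ is of Lie type by (4), and (5) contradicts (K4)(a). So $r=2$, and (K3) applies.

The groups $J_1$ and ${}^2G_2(q)$ are excluded by (4). In $\mathrm{PSp}_{2n}(q)$ with $n\ge2$, and in $J_2$, $J_3$, $Suz$ and $HN$, the index $|N_S(Q):Q|$ is a power of $3$ smaller than $|S|_3$. So $N_S(Q)$ cannot contain $P$. This leaves $S=\mathrm{PSL}_2(q)$ and $QP\cong\mathsf A_4$.

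**Step 6. If $S$ has characteristic $r$, then case 4 holds.**

Now $B=N_S(Q)$ is a Borel subgroup, and $P$ lies in a Cartan subgroup $T$ of $B$. In particular, $p\nmid|S:B|$.

A prime divisor of $|T|$ that does not divide $q-1$ divides $q+1$, in types ${}^2A$, ${}^2D$ and ${}^2E_6$, or divides $q^2+q+1$, in type ${}^3D_4$. In each case it divides $|S:B|$. Hence $p\mid q-1$. By Lemma 2.1 and our choice of $r$, we get $r=2$. By (4), $S$ is not a Suzuki or Ree group.

Let $W=\langle s_1,\dots,s_n\rangle$ be the Weyl group of the $BN$-pair of $S$. The Bruhat decomposition gives $|S:B|\equiv|W|\pmod p$, so $p\nmid|W|$. Consequently $p$ does not divide $|Z(\mathbf G^F)|$. Therefore
$$V:=P/\Phi(P)=V_1\times\dots\times V_n,$$
where $V_i$ has order $p$ and comes from the rank one subgroup belonging to $s_i$. Moreover $[V,s_i]=V_i$. The group $W$ is faithful on $V$, since $V$ is the reduction modulo an odd prime of a faithful $W$-lattice.

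Identify $R/M$ with the section $PQ/\Phi(P)Q\cong V$ of $B/Q$. We have $J=RN_J(Q)$. An automorphism of $S$ that normalizes $Q$ acts on $B/Q$ as a product of a field and a graph automorphism, and so permutes the $V_i$. By $(*)$, the set $V_1\cup\dots\cup V_n$ is therefore $W$-invariant.

Let $1\neq v\in V_l$ and $i\ne l$. Then $v^{s_i}\in vV_i$, and the invariance forces $v^{s_i}=v$. Hence the $s_i$ commute. The Coxeter diagram is connected, so $n=1$.

Thus $S=\mathrm{PSL}_2(2^e)$ or $\mathrm{PSU}_3(2^e)$, $|R/M|=p$, and $R\le B$ by Tits' lemma. By Step 4, a field automorphism inverts $V$. So the order of $2$ modulo $p$ is even. This order divides $e$, so $e$ is even.

Finally, $r=2$ in both Steps 5 and 6. So $2\in\pi$, and an element of $J$ inverts $R/M$. In these cases $P$ lies in a subgroup $\mathrm{PSL}_2(q)$, where it is cyclic and inverted. ∎

## 5. Proofs of Theorems A and B

Let $\pi$ be the set of primes dividing $|X|$, and let $L=\ker f$. Suppose that $f$ respects fusion but does not extend.

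Replace $(G,H,L)$ by a smallest quotient triple that is not split. Apply Proposition 3.2 and Lemma 3.3, and enlarge $L$ as at the end of Section 3. We obtain a stable triple and a minimal normal subgroup $N=S_1\times\dots\times S_k$ such that
$$V:=(H\cap N)L/L=V_1\times\dots\times V_k,\qquad V_i\cong R_i/M_i. \tag{6}$$
The group $H$ is transitive on the factors, and $(S_1,R_1,M_1)$ is as in Proposition 4.1. The new group $H/L$ is a quotient of $X$.

### Proof of Theorem A

The group $S_1$ is a composition factor of the original $G$, and $V_1$ is a composition factor of $X$. Proposition 4.1 gives the stated list. It also shows that $X$ is non-solvable or has a dihedral section of order $2p$ with $p$ odd. So $X$ does not have a normal Sylow $2$-subgroup.

The following examples show that every listed $S$ occurs.

**Example 1.** For a prime $n\ge5$, the subgroup $\mathsf S_{n-1}$ of $\mathsf S_n$ is a c-closed Hall subgroup with no normal complement.

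**Example 2.** Let $q\geq5$ be odd, and suppose that the $\{2,3\}$-part of $|\mathrm{PSL}_2(q)|$ is $12$. Then $\mathsf S_4$ is a Hall subgroup of $\mathrm{PGL}_2(q)$. It is c-closed, because its classes are distinguished by element order and membership of $\mathrm{PSL}_2(q)$.

Likewise, a proper Hall subgroup $\mathsf A_5$ of $\mathrm{PSL}_2(q)$ is c-closed, because an element of order $5$ is not conjugate in $\mathrm{PSL}_2(q)$ to its square. Neither subgroup has a normal complement.

**Example 3.** Let $S=\mathrm{PSL}_2(q)$ or $\mathrm{PSU}_3(q)$ with $q=4^m$. Let $\varphi$ generate the Sylow $2$-subgroup of the group of field automorphisms. Put $G=S\langle\varphi\rangle$ and $H=B\langle\varphi\rangle$, where $B$ is the standard Borel subgroup. The index $|G:H|$ is $q+1$ or $q^3+1$, and is prime to $6$.

The group $B$ has a quotient of order $3$, which $\varphi$ inverts. This gives a surjection $f:H\to\mathsf S_3$. A $2$-element of $H$ has non-trivial image exactly when it lies outside $S\langle\varphi^2\rangle$. A $3$-element has non-trivial image exactly when it generates a Sylow $3$-subgroup of $G$. So $f$ respects fusion. It does not extend, because $S$ is perfect and $f(B)\neq1$. ∎

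### Proof of Theorem B

An extension of $f$ clearly induces a map $c$ as required.

Conversely, suppose that $c$ exists. Then $f$ respects fusion. Write $g_p$ for the $p$-part of an element $g$. Taking $\xi\in c(g^G)$ and using the power maps, we obtain the following property.

**(P)** For each $g\in G$ there is $\xi\in H/L$ such that, for every $p\in\pi$, the element $\xi_p$ is the image of a $G$-conjugate of $g_p$ that lies in $H$.

Property (P) passes to quotient triples and survives enlarging $L$. So if $f$ does not extend, we may assume that (P) holds in the situation (6). We derive a contradiction in each case of Proposition 4.1.

*Cases 1 and 2.* Here $V\cong R_1\times\dots\times R_k$.

In case 1, choose $g\in N$ with every coordinate of cycle type $(n-4,2,2)$. In case 2, two of the primes $2,3,5$ divide the same one of $(q-1)/2$ and $(q+1)/2$. So we can choose $g\in N$ with all coordinates of the same order $6$, $10$ or $15$.

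The element $\xi$ given by (P) lies in $V$. Let $u\in R_1$ be its first coordinate. For each prime $p$, the element $u_p$ has the same order as the coordinates of $g_p$, and in case 1 it has the same cycle type.

In case 2 this is impossible, since $\mathsf A_5$ has no element of order $6$, $10$ or $15$.

In case 1, take a prime $p\mid n-4$. Then $u_p$ has odd order and exactly four fixed points. It commutes with the double transposition $u_2$, so it fixes the support of $u_2$ pointwise. Hence $u$ has no fixed point, contrary to $u\in\mathsf A_{n-1}$.

*Cases 3 and 4.* Let $P=P_1\times\dots\times P_k$ with $P_i\in\mathrm{Syl}_p(R_i)$. The $P_i$ are cyclic, and $V\cong P/\Phi(P)$.

Call a $p$-element of $N$ *full* if each coordinate generates a Sylow $p$-subgroup of its factor. Call an element of $V$ *full* if all its coordinates are non-trivial. A $p$-element of $H\cap N$ is full if and only if its image in $V$ is full.

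The full elements of $P$, and those of $V$, are partitioned into *blocks* of the form $\{(x_1^{\pm1},\dots,x_k^{\pm1})\}$, each of size $2^k$. The group $N_H(P)$ permutes the blocks. By the Frattini argument, it induces the same group on $V$ as $H$ does.

Fix a block $\Delta\subseteq V$. Each block of $P$ lies in a single $N$-class. So, by stability, $\Delta$ lies in a single $N_H(P)$-orbit. The stabilizer of $\Delta$ in $N_H(P)$ is therefore transitive on $\Delta$. Since $|\Delta|=2^k$, a Sylow $2$-subgroup of this stabilizer is also transitive. It thus contains an element $y$ with no fixed point on $\Delta$.

If $V_i$ lies in a cycle of $y$ of length $m$, then $y^m$ acts on $V_i$ as $\pm1$. If the sign were $+$ for every cycle, $y$ would fix a point of $\Delta$. So some sign is $-$. It follows that **$y$ fixes no full element of $V$.**

The number of blocks of $P$ lying over $\Delta$ is $|\Phi(P)|$, which is odd. So $y$ stabilizes one of them; let $x$ be an element of it. Then $x^y\in x^N$, so some element of $yN$ centralizes $x$. The $2$-part $t$ of that element also lies in $yN$.

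Apply (P) to $g=tx$. Then $\xi_p$ is a full element of $V$. By Lemma 3.1(a) and stability, $\xi_2$ is conjugate to the image of an element of $y(H\cap N)$. Such an element acts on $V$ as $y$ does. So $\xi_2$ fixes no full element of $V$. But $\xi_2$ commutes with $\xi_p$, a contradiction. ∎

## 6. Hall subgroups

In this section, $H$ is a Hall $\pi$-subgroup of $G$ and $(G,H,1)$ is stable. This hypothesis passes to quotients by Lemma 3.1.

**Lemma 6.1.** *Let $S$ be a simple factor of a non-abelian minimal normal subgroup of $G$, and put $R=H\cap S$. If $1<R<S$, then $(S,R)$ is exceptional. If $S=\mathsf A_7$, then $N_H(S)$ induces an outer automorphism of $S$.*

*Proof.* Let $J$ be the image of $N_H(S)$ in $\mathrm{Aut}(S)$. By Lemma 3.3, $(*)$ holds with $M=1$. So Proposition 4.1 applies to every chief factor $R/M$ of $J$. Cases 1 and 2 give (E1) and (E2).

In case 3, $R$ contains $\mathsf A_4$, so it does not lie in a Borel subgroup. Being a proper Hall subgroup, it has order prime to $q$. Dickson's list gives (E2).

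In case 4, let $Q=O_2(R)\in\mathrm{Syl}_2(S)$ and $B=N_S(Q)$. Since $3\nmid q+1$, the group $B$ is transitive on the non-identity elements of $Q/\Phi(Q)$. By $(*)$, so is the $\pi$-group $J$. For $\mathrm{PSU}_3(q)$ this makes $q^2-1$ a $\pi$-number, which is impossible because $q+1$ divides $|S:B|$. So $S=\mathrm{SL}_2(q)$, $q-1$ is a $\pi$-number, and $R=B$.

Now we can take $M$ of any prime index $p\mid q-1$. Hence $2$ has even order modulo every such $p$. Write $q=2^e$. If $e$ had an odd divisor $d>1$, a prime divisor of $2^d-1$ would violate this. So (E3) holds, or $q=4$ and (E2) holds with $S\cong\mathrm{PSL}_2(5)$.

Finally, the two classes of $5$-cycles of $\mathsf A_6$ fuse in $\mathsf A_7$. By $(*)$ they fuse under $J$, so $J\not\le\mathsf A_7$. ∎

**Lemma 6.2.** *Suppose that $G$ has the structure described in Theorem C. Let $\ell\in\pi\cup\{2\}$, and let $V$ be a finite $\mathbb F_\ell G$-module in which every orbit length is a $\pi$-number. Then $O^\pi(G)$ acts trivially on $V$.*

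*Proof.* The orbit condition passes to subnormal subgroups and to subquotient modules. In particular, normal $\pi'$-subgroups act trivially. So we may assume that $O_{\pi'}(G)=1$. Since $D/D'$ is a $\pi'$-group, it suffices to show that each $K=K_i$ acts trivially.

Suppose that $K$ does not. Then $2\in\pi$, and so $\ell\in\pi$. As $K$ is perfect, it acts non-trivially on some composition factor $U$ of the $N_G(K)$-module $V$. Replace $K$ by its image in $\mathrm{GL}(U)$, and put $S=K/Z(K)$.

The group $Z(K)$ is cyclic. By irreducibility, neither $K$ nor any non-trivial subgroup of $Z(K)$ fixes a non-zero vector. So for $0\ne u\in U$, the stabilizer $K_u$ maps isomorphically onto a proper subgroup of $S$ whose index is a $\pi$-number.

We use a standard fact: if a Frobenius group acts faithfully on a vector space, in characteristic prime to the order of its kernel, then a complement fixes a non-zero vector.

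*Type* (E2). Let $s\notin\pi$ be the prime dividing $q$. Any two of the $q+1$ Sylow $s$-subgroups generate $K$, so each $K_u$ contains exactly one of them. Hence
$$|U|-1=(q+1)(\ell^a-1)$$
for some $a\ge1$. Reducing modulo $\ell$ gives $\ell\mid q$, a contradiction.

*Type* (E3). Here $q+1$ divides $|K_u|$. By Dickson's list, $|K_u|$ divides $2(q+1)$. But if $\ell=2$, a subgroup of order $q$ fixes a non-zero vector. If $\ell\ne2$, a subgroup of order $q-1$ does, because a Borel subgroup is a Frobenius group. Both are contradictions.

*Type* (E1), $n\ge11$. The image of $K_u$ is a proper transitive subgroup of $\mathsf A_n$. By the list of groups of prime degree [DM], it lies in $\mathrm{AGL}_1(n)$, in $M_{11}$, in $M_{23}$, or in some $\mathrm{P\Gamma L}_d(q)$ acting on projective points. In each case its non-identity elements move more than six points. Hence a subgroup $C_3\times C_3$ of $K$ lifting $\langle(123),(456)\rangle$ acts semiregularly on $U\setminus\{0\}$. This is impossible for a non-cyclic abelian group.

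*Type* (E1), $n=7$. Now $K_u$ is $C_7$, $C_7\rtimes C_3$ or $\mathrm{PSL}_3(2)$, and its image in $\mathsf A_7$ contains no $3$-cycle. There are four cases.

- *$3$ divides $|Z(K)|$.* A $3$-cycle is real, so the preimage of the group it generates contains $C_3\times C_3$ rather than $C_9$. This subgroup acts semiregularly on $U\setminus\{0\}$, a contradiction.

- *$|Z(K)|=2$.* The only involution of $K$ is central. So $K_u$ has odd order, and it contains exactly one of the $120$ Sylow $7$-subgroups. Thus $|U|-1=120(\ell^a-1)$ for some $a\geq 1$. Then $|U|$ is a power of $\ell^a$, and $119=\ell^ab$ with $b\equiv1\pmod{\ell^a}$. Since $119=7\cdot17$, this is impossible.

- *$K=\mathsf A_7$ and $\ell\ne2$.* The Frobenius group $\mathsf A_4$ shows that a $3$-cycle fixes a non-zero vector, a contradiction.

- *$K=\mathsf A_7$ and $\ell=2$.* A Sylow $2$-subgroup $Q$ lies in exactly two subgroups $Y_1,Y_2\cong\mathrm{PSL}_3(2)$, one from each class. Therefore $0\ne C_U(Q)=C_U(Y_1)\cup C_U(Y_2)$. By Lemma 6.1 and the Frattini argument, an element of $N_G(K)$ interchanges $Y_1$ and $Y_2$. A vector space is not the union of two proper subspaces, so both subspaces equal $C_U(Q)$. Then $K=\langle Y_1,Y_2\rangle$ fixes a non-zero vector, a contradiction. ∎

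### Proof of Theorem C

We prove the structural assertion by induction on $|G|$. We may assume that $O_{\pi'}(G)=1$, so that $D=O^\pi(G)$.

**Claim.** *The group $D$ centralizes every chief factor of $G$ that is a $\pi$-group. It normalizes the simple factors of every non-abelian chief factor that is not a $\pi'$-group.*

To prove the claim, pass to the quotient in which the chief factor is a minimal normal subgroup $N$. By induction, Lemma 6.2 applies to $G/N$.

If $N$ is an abelian $\pi$-group, then $x^G=x^H$ for all $x\in N$. Apply Lemma 6.2 with $V=N$.

Now let $N$ be non-abelian, of order divisible by some $p\in\pi$, and let $\Omega$ be its set of simple factors. Given $\Delta\subseteq\Omega$, choose a $p$-element $x\in H\cap N$ with support $\Delta$. For $g\in G$, some $N$-conjugate of $x^g$ lies in $H$, and so equals $x^h$ for some $h\in H$. Thus $\Delta^g=\Delta^h$. So all orbit lengths on the permutation module $\mathbb F_2^\Omega$ are $\pi$-numbers. By Lemma 6.2, $D$ acts trivially on $\Omega$.

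Suppose in addition that $N$ is a $\pi$-group. Outer automorphism groups of simple groups are solvable, so $G/C_G(N)$ is $\pi$-separable. By Proposition 3.2 and induction, it has a normal $\pi$-complement. This complement is the image of $D$, and it centralizes the image of $N$. The claim follows.

The group $D$ is generated by $\pi'$-elements. By the claim and coprime action, it centralizes $O_\pi(G)$. Hence $Z:=O_\pi(D)$ equals both $Z(D)$ and $F(D)$. So $F^*(D)=ZE$, where $E=K_1\cdots K_t$ is the product of the components of $D$.

No $S_i=K_i/Z(K_i)$ is a $\pi$-group, because $O_\pi(D)$ is abelian. No $S_i$ is a $\pi'$-group, because then $K_i\le O_{\pi'}(G)=1$. By Lemma 6.1 applied to $G/Z$, each $S_i$ gives an exceptional pair. By the claim, $K_i\trianglelefteq D$.

Since $C_D(F^*(D))=Z$, the group $D/ZE$ embeds in $\prod_i\mathrm{Out}(S_i)$, which is abelian. So $D/E$ is nilpotent. Being generated by $\pi'$-elements, it is a $\pi'$-group. Therefore $Z\le E$ and $D'=E$, as required.

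*Type* (E3) *does not occur if $H$ is c-closed.* By the Schur–Zassenhaus theorem, c-closure passes to $G/O_{\pi'}(G)$, so assume that $O_{\pi'}(G)=1$. A component $K$ of type (E3) is $\mathrm{SL}_2(q)$, since the Schur multiplier is trivial. An element of order $q-1$ in the Borel subgroup $H\cap K$ is real in $K$, so it is inverted by some $h\in H$. This $h$ normalizes $K$ and $H\cap K$. Hence $2^i\equiv-1\pmod{q-1}$ for some $i$, which is false for $q\ge16$.

*All exceptional pairs occur.* Examples 1 and 2 give (E1) and (E2) with $H$ c-closed.

For (E3), let $G=\mathrm{P\Gamma L}_2(q)$ act on the projective line, and let $H$ be a point stabilizer. Then $H$ is a Hall subgroup. It suffices to show that, for $1\neq x\in H$ of prime power order, $C_G(x)$ is transitive on the fixed points of $x$.

If $x$ is a $2$-element, it has an odd number of fixed points. If it has more than one, it is conjugate to a field automorphism, whose centralizer is transitive on the fixed subline.

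If $x$ has odd prime power order $d$, we may assume that it is $z\mapsto az$, with fixed points $0$ and $\infty$. The order of $2$ modulo $d$ is a non-trivial power of $2$. So $2^i\equiv-1\pmod d$ for some $i$. The map $z\mapsto z^{-2^i}$ centralizes $x$ and interchanges $0$ and $\infty$. ∎

### Proof of Corollary D

(a) A normal complement gives the bijection, by the Schur–Zassenhaus theorem. Conversely, let $c(g^G)$ be the class of $H$ that corresponds to the $\pi$-part of $g$, and apply Theorem B.

(b) A normal complement implies the other two conditions. Each of these implies the hypothesis of Theorem C; for the cohomological condition this is Mislin's theorem that such an $H$ controls $p$-fusion [Mi]. In every exceptional pair, $R$ contains $\mathsf A_4$. So $t=0$, and hence $D=1$.

(c) If $\{2,3\}\not\subseteq\pi$, apply (b). If $\pi$ contains every prime, there is nothing to prove. Otherwise the least prime $n\notin\pi$ is at least $5$, and Example 1 is a counterexample. ∎
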